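\documentclass[letter]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bc}{\bm{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\ser}{\mathrm{SER}}
\newcommand{\pr}[1]{\mathbb{P}[#1]}
\newcommand{\ex}[1]{\mathbb{E}[#1]}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{A Short Proof that Generalized Reed--Muller Codes\\ Achieve Capacity on Non-Binary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reeves and Pfister proved that generalized Reed--Muller codes have vanishing symbol error rate below capacity on sufficiently symmetric non-binary channels. This paper gives a short, self-contained proof. It compares two posterior samples of one code symbol, the first based on all channel outputs and the second on a single subspace. By the chain rule, their errors are nearly independent and the second error is biased toward zero. Exchanging the first sample with the true symbol then shows that the first sample is almost always correct. The argument does not combine estimates and uses no Fourier analysis or concentration inequality.
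\end{abstract}

\section{Introduction}

Generalized Reed--Muller (GRM) codes, due to Kasami, Lin, and Peterson~\cite{KLP}, consist of the evaluations of low-degree polynomials on $\F_q^m$. For $q=2$ they are the Reed--Muller (RM) codes. These achieve capacity on the erasure channel~\cite{KKMPSU} and on every binary memoryless symmetric channel, as was shown first for bit error~\cite{RPbinary} and then for block error~\cite{AS}. In 2023, Reeves and Pfister established the non-binary result for symbol error~\cite{RP}. Other proofs in this line of work appear in~\cite{camellia,nested,Pfister}.

Our purpose is to give a simpler proof of the main theorem of~\cite{RP}. The terms in its statement are defined in Sections~\ref{sec:channels} and~\ref{sec:codes}.

\begin{theorem}\label{thm:main}
Let $W$ be a memoryless channel with inputs in $\F_q$, capacity $C$, and symmetry group $G$. Assume that either
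\begin{enumerate}[(i)]
\item every map $x\mapsto ax+b$ with $a\neq 0$ lies in $G$, or
\item $q$ is prime and every map $x\mapsto x+b$ lies in $G$.
\end{enumerate}
If a sequence of GRM codes over $\F_q$ has strictly increasing blocklengths and rates tending to $R\in[0,C)$, then its symbol error rate (SER) under symbol-MAP decoding tends to zero.
\end{theorem}

In case (ii), the statement in~\cite{RP} also requires the smallest principal inertia component of $W$ to be positive. We do not need that hypothesis.

The proof of Theorem~\ref{thm:main} ends with a passage to the limit. Replacing that step by the inequalities of Pinsker and Fano gives an explicit bound. Here $R_q(r,m)$ is the rate of the GRM code $\RM_q(r,m)$.

\begin{theorem}\label{thm:rate}
Let $W$ be as in Theorem~\ref{thm:main}. If $1\le k<m$ and $\Delta\coloneqq C-R_q(r,m-k)>0$, then $\RM_q(r,m)$ satisfies
\[
\ser\le 3q\exp\big(-\Delta^2q^{k-2}/17\big).
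\]
In particular, the block-MAP error probability also tends to zero in the setting of Theorem~\ref{thm:main}.
\end{theorem}

The idea is to guess the code symbol $X_0$ twice by sampling from a posterior distribution. The first guess uses all of the outputs and makes an error $U\in\F_q$. The second uses only the outputs at the nonzero points of one subspace and makes an error $V\in\F_q$. We show three things.
\begin{itemize}
\item $V$ is not close to uniform, because the code on the subspace still has rate below capacity.
\item $U$ and $V$ are nearly independent, because $U$ holds at most one symbol of information about the noise, and some subspace sees only a small fraction of it.
\item $(U,V)$ has the same law as $(-U,V-U)$, because the first guess and the true symbol are exchangeable.
\end{itemize}
With exact independence, the third fact makes every possible value of $U$ a period of the pmf of $V$. Under (i) or (ii), a nonzero period forces this pmf to be uniform. Hence $U=0$.

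\subsubsection*{Comparison with prior work}
The proof in~\cite{RP} shows that the channel from $X_0$ to the other outputs is asymptotically deterministic, and then uses symmetry to exclude the intermediate deterministic channels. Its tools include the EXIT area theorem, the Efron--Stein inequality, and a spectral analysis of an overlap matrix. We keep the idea of excluding intermediate cases by symmetry but use none of these tools.

Abbe and Sandon~\cite{AS,camellia} instead combine weak estimates from many subspaces by a vote, whose fluctuations they control by Fourier analysis. They remark in~\cite{camellia} that the method extends to prime $q$. The closest work, and the simplest earlier proof known to us, is that of Pfister~\cite{Pfister}. It combines likelihood ratios from all subspaces of a given dimension, applies Finner's inequality~\cite{Finner} within a Chernoff bound, and compares the resulting Bhattacharyya parameters with mutual information. It gives vanishing block error and extends to GRM codes on symmetric non-binary channels. Accordingly, we claim no priority for the conclusions of Theorems~\ref{thm:main} and~\ref{thm:rate}. In the binary case, the exponent in~\cite{Pfister} is also better than ours, being linear in $\Delta$.

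The simplification here is that the combining stage is removed. There is one weak estimate, and it serves only as a test of the full posterior. So no combined decoder has to be built or analyzed, and the proof of Theorem~\ref{thm:main} needs neither Finner's inequality nor Chernoff or Bhattacharyya bounds. Their place is taken by the identity $(U,V)\eqd(-U,V-U)$, which also handles both cases of the theorem in the same few lines.

The individual ingredients are known, although we prove them for completeness. The rate estimate in Lemma~\ref{lem:rate} is a qualitative form of one in~\cite{RPbinary,RP}. Lemma~\ref{lem:weak} is the chain-rule bound of~\cite{AS,camellia}, also used in~\cite{Pfister}. Lemma~\ref{lem:indep} is an instance of Shearer's inequality~\cite{CGFS} for independent variables~\cite{GLSS}, with the usual chain-rule proof~\cite{Radhakrishnan}. A relative-entropy form of that inequality is a step in the proof of Finner's inequality in~\cite{Pfister}, and the random subspace to which we apply it comes from~\cite{camellia}. Fourier bounds saying that a subspace reveals little about a decoding error appear in~\cite{AS}. Posterior sampling appears in~\cite{RP}, the exchangeability of a sample with the truth is the Nishimori identity~\cite{Nishimori}, and our last step is a case of the double Markovity argument~\cite{CK}. To our knowledge, what is new is the use of this exchange in place of boosting.

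\subsubsection*{Notation}
Code positions are the points of $\F_q^m$, listed in any fixed order. We write $Y_S$ for the entries of a vector $\bY$ indexed by a set $S$, and $Y_{<j}$ for the entries that precede $j$. Equality in law is denoted by $\eqd$. Entropy, mutual information, and rate use base-$q$ logarithms, so a uniform element of $\F_q$ has entropy $1$.

\section{Channels}\label{sec:channels}

\subsection{Channel Symmetry}

A channel $W$ assigns to each $x\in\F_q$ a probability measure $W_x$ on a measurable space. Following~\cite{Blackwell,RP}, we replace each output by the pmf $(dW_x/d\bar W)_{x\in\F_q}$ evaluated at that output, where $\bar W=\sum_xW_x$. These pmfs determine the likelihood of every input word up to a common factor. Thus the replacement changes neither the capacity nor the performance of MAP decoding.

From now on, an output $y$ is a pmf on $\F_q$. A permutation $\sigma$ of $\F_q$ acts on outputs by relabeling, so that $(\sigma y)(\sigma x)=y(x)$.

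\begin{definition}[Symmetry group]
The group $G$ consists of the permutations $\sigma$ such that, for every $x\in\F_q$, if $Y$ has law $W_x$ then $\sigma Y$ has law $W_{\sigma x}$.
\end{definition}

We assume throughout that (i) or (ii) holds. In both cases, $G$ contains the translations. The mutual information across $W$ is then a concave and translation-invariant function of the input pmf, so the uniform input achieves $C$.

\subsection{Posterior Samples}

Let $X$ take values in $\F_q$, let $Z$ be an observation, and let $\psi(x)=\pr{X=x\mid Z}$. A \emph{posterior sample of $X$ given $Z$} is a variable $X'$ drawn from $\psi$ using fresh randomness. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\pr{X'=X}=\ex{\psi(X)}\ge q^{\ex{\log_q\psi(X)}}=q^{-H(X\mid Z)}.
\end{equation}

\section{Codes}\label{sec:codes}

\subsection{Generalized Reed--Muller Codes and Puncturing}

For $r\ge0$, the code $\cC=\RM_q(r,m)$ is the vector space of functions $\F_q^m\to\F_q$ given by polynomials of total degree at most $r$. Its length is $q^m$ and its rate is $R_q(r,m)=q^{-m}\dim\cC$.

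An affine substitution does not raise the degree of a polynomial. Therefore $\cC$ is invariant under translations of $\F_q^m$. Also, the restriction of a codeword to a subspace of codimension $k$, written in any basis of that subspace, lies in $\RM_q(r,m-k)$. The next lemma shows that the shorter code has almost the same rate. Its proof is in Appendix~\ref{app:grm}.

\begin{lemma}\label{lem:rate}
If $k=\lfloor m^{1/4}\rfloor$, then $R_q(r,m-k)-R_q(r,m)\to0$ as $m\to\infty$, uniformly in $r$.
\end{lemma}

\subsection{Two Guesses for One Symbol}

Let $\bX$ be uniform on $\cC$ and let $\bY$ be the result of sending it through $W$. The code contains the constant functions, so each $X_i$ is uniform and $I(X_i;Y_i)=C$. The symbol-MAP decoder minimizes the probability of error in estimating $X_i$ from $\bY$. By translation invariance, this minimum does not depend on $i$, and we call it $\ser$.

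Let $L\subseteq\F_q^m$ be a linear subspace and put $S=L\setminus\{0\}$. Draw a posterior sample $\hat X$ of $X_0$ given $\bY$, and a posterior sample $\tilde X$ of $X_0$ given $Y_S$. Their errors are
\[
U\coloneqq\hat X-X_0,\qquad V\coloneqq\tilde X-X_0 .
\]
Only $V$ depends on the choice of $L$. Since $\hat X$ is an estimator based on $\bY$,
\begin{equation}\label{eq:ser}
\ser\le\pr{U\ne0}.
\end{equation}
The following symmetries are verified in Appendix~\ref{app:codes}.

\begin{lemma}\label{lem:sym}
For every $L$:
\begin{enumerate}[(a)]
\item the pair $(U,V)$ is independent of $\bX$;
\item in case (i), the pmf of $V$ is constant on $\F_q\setminus\{0\}$;
\item for all $u,v\in\F_q$,
\[
\pr{U=u,\,V=v}=\pr{U=-u,\,V=v-u}.
\]
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Bounds on the Two Errors}

Fix $1\le k<m$. Each of the next two lemmas is an application of the chain rule, carried out in Appendix~\ref{app:main}. The first says that, below capacity, the second guess beats a blind guess.

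\begin{lemma}\label{lem:weak}
For every subspace $L$ of codimension $k$,
\[
\pr{V=0}\ge q^{\,C-R_q(r,m-k)-1}.
\]
\end{lemma}

The second says that the subspace can be chosen to make the two errors nearly independent.

\begin{lemma}\label{lem:indep}
For some subspace $L$ of codimension $k$,
\[
I(U;V)\le q^{-k}H(U)\le q^{-k}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Along the sequence of codes, $m\to\infty$. Take $k=\lfloor m^{1/4}\rfloor$, so that $k\to\infty$ and, by Lemma~\ref{lem:rate}, $R_q(r,m-k)\to R$. For each code, choose $L$ as in Lemma~\ref{lem:indep}.

Suppose that the SER does not tend to zero. By~\eqref{eq:ser}, there is a subsequence along which $\pr{U\ne0}$ stays bounded away from zero and the pmf of $(U,V)$ on the finite set $\F_q^2$ converges. Let $\mu$ and $p$ be the two marginals of the limit. Then $\mu(u)>0$ for some $u\ne0$, and Lemma~\ref{lem:weak} gives
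\begin{equation}\label{eq:bias}
p(0)\ge q^{\,C-R-1}>1/q .
\end{equation}

Mutual information is continuous on a finite alphabet, so Lemma~\ref{lem:indep} shows that the limit is the product of $\mu$ and $p$. Lemma~\ref{lem:sym}(c) therefore becomes
\[
\mu(u)\,p(v)=\mu(-u)\,p(v-u),\qquad v\in\F_q .
\]
Summing over $v$ gives $\mu(u)=\mu(-u)$, and hence $p(v)=p(v-u)$ for all $v$.

In case (ii), $u$ generates the additive group of $\F_q$, so $p$ is uniform. In case (i), $p$ is constant on the nonzero elements by Lemma~\ref{lem:sym}(b), and $p(u)=p(0)$, so $p$ is again uniform. This contradicts~\eqref{eq:bias}. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

This subsection is not needed for Theorem~\ref{thm:main}. Choose $L$ as in Lemma~\ref{lem:indep}, and now let $\mu$ and $p$ be the pmfs of $U$ and $V$ for the given code. Put $\delta=\pr{U\ne0}$, which we may assume is positive. By Lemma~\ref{lem:weak},
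\[
\gamma\coloneqq p(0)-1/q\ge(q^{\Delta}-1)/q\ge(\Delta\ln q)/q .
\]
Pick $v^*\ne0$ with $p(v^*)\le1/q$. For every $u\neq0$, we have
\begin{equation}\label{eq:shift}
\gamma\le p(0)-p(v^*)\le\sum_{v}|p(v)-p(v-u)| .
\end{equation}
In case (i), this follows from the term $v=u$, because $p(u)=p(v^*)$. In case (ii), write $v^*=ju$ with $1\le j<q$ and telescope over the terms $v=u,2u,\dots,ju$.

For $\mu(u)>0$, let $p_u$ be the pmf of $V$ given $U=u$. Lemma~\ref{lem:sym}(c) gives $\mu(u)=\mu(-u)$ and $p_u(v)=p_{-u}(v-u)$. So, for $u\ne0$, the triangle inequality and~\eqref{eq:shift} yield
\[
\gamma\le\|p-p_u\|_1+\|p-p_{-u}\|_1 .
\]
Pinsker's inequality states that the relative entropy of $p_u$ from $p$, in nats, is at least $\frac12\|p-p_u\|_1^2$. Averaging over $u$ and pairing $u$ with $-u$, we obtain
\begin{align*}
I(U;V)\ln q&\ge\frac14\sum_{u\ne0}\mu(u)\big(\|p-p_u\|_1^2+\|p-p_{-u}\|_1^2\big)\\
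&\ge\delta\gamma^2/8 .
\end{align*}
On the other hand, Fano's inequality gives
\[
H(U)\ln q\le\delta\ln\frac{q-1}{\delta}+(1-\delta)\ln\frac1{1-\delta}\le\delta\ln\frac{3q}{\delta}.
\]
Lemma~\ref{lem:indep} now implies $\ln(3q/\delta)\ge q^k\gamma^2/8$. The stated bound follows from~\eqref{eq:ser} and $(\ln 2)^2/8>1/17$.

Finally, take $k=\lfloor m^{1/4}\rfloor$ in the setting of Theorem~\ref{thm:main}. Then $\Delta\to C-R>0$ and $q^k/m\to\infty$. By the union bound, the block error probability is at most $q^m\,\ser$, which tends to zero. \qed

\appendices

\section{Generalized Reed--Muller Codes}\label{app:grm}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
The monomials with all exponents in $\{0,\dots,q-1\}$ form a basis for the functions on $\F_q^m$, and those of degree at most $r$ form a basis for $\RM_q(r,m)$. Thus $R_q(r,m)=\pr{T_m\le r}$, where $T_n$ is the sum of the first $n$ terms of an i.i.d.\ sequence that is uniform on $\{0,\dots,q-1\}$. Since $0\le T_m-T_{m-k}\le kq$,
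\[
0\le R_q(r,m-k)-R_q(r,m)\le\pr{r-kq<T_{m-k}\le r}.
\]
The interval on the right has length $o(\sqrt m)$, while the standard deviation of $T_{m-k}$ has order $\sqrt m$. By the central limit theorem, the cdf of the standardized sum converges uniformly to the Gaussian cdf. Hence the probability tends to zero uniformly in $r$.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:codes}}\label{app:codes}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $\bc\in\cC$, and let $a=1$ or, in case (i), let $a$ be any nonzero scalar. The maps $\sigma_i(x)=ax+c_i$ lie in $G$, and $a\bX+\bc$ is uniform on $\cC$. So applying $\sigma_i$ to both $X_i$ and $Y_i$, for every $i$, preserves the law of $(\bX,\bY)$. The outputs are relabeled invertibly, one coordinate at a time, so $\sigma_0\hat X$ and $\sigma_0\tilde X$ are the corresponding posterior samples for the transformed pair. Therefore
\[
(\bX,U,V)\eqd(a\bX+\bc,\,aU,\,aV).
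\]
Taking $a=1$ and varying $\bc$ shows that $\bX$ is uniform on $\cC$ given $(U,V)$, which is (a). Varying $a$ gives (b).

Given $\bY$, the variables $X_0,\hat X,\tilde X$ are independent and the first two have the same law. Hence $(X_0,\hat X,\tilde X)\eqd(\hat X,X_0,\tilde X)$. This exchange sends $(U,V)$ to $(-U,V-U)$, which gives (c).
\end{proof}

\section{Proofs of Results in Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
For $i\in L$, let $L_i$ be the set of points of $L$ that precede $i$. The output $Y_i$ depends on $(X_L,Y_{L_i})$ only through $X_i$. The chain rule and data processing thus give
\begin{align*}
I(X_L;Y_i\mid Y_{L_i})&=I(X_i;Y_i)-I(Y_{L_i};Y_i)\\
&\ge C-I(X_i;Y_{L\setminus\{i\}})\\
&=C-I(X_0;Y_S),
\end{align*}
where the last step holds because translation by $i$ preserves both $\cC$ and $L$. The left sides, summed over $i\in L$, equal
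\[
I(X_L;Y_L)\le H(X_L)\le|L|\,R_q(r,m-k).
\]
Hence $I(X_0;Y_S)\ge C-R_q(r,m-k)$. Now apply~\eqref{eq:jensen}, noting that $H(X_0\mid Y_S)=1-I(X_0;Y_S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Give each $j\in\F_q^m$ the nonnegative weight
\[
w_j\coloneqq I(U;Y_j\mid\bX,Y_{<j})=I(U,Y_{<j};Y_j\mid\bX).
\]
The two expressions agree because the outputs are independent given $\bX$. The weights do not depend on $L$, and by the chain rule their sum is $I(U;\bY\mid\bX)\le H(U)$.

A uniformly random subspace of codimension $k$ contains any given nonzero point with probability $(q^{m-k}-1)/(q^m-1)\le q^{-k}$. So there is a subspace $L$ for which $S=L\setminus\{0\}$ has total weight at most $q^{-k}H(U)$. Writing $S_j$ for the set of points of $S$ that precede $j$, we have
\begin{align*}
I(U;V)&\overset{(1)}{=}I(U;V\mid\bX)\overset{(2)}{\le}I(U;Y_S\mid\bX)\\
&\overset{(3)}{=}\sum_{j\in S}I(U;Y_j\mid\bX,Y_{S_j})\\
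&\overset{(4)}{\le}\sum_{j\in S}I(U,Y_{<j};Y_j\mid\bX)\le q^{-k}H(U).
\end{align*}
Step (1) is Lemma~\ref{lem:sym}(a). Step (2) is data processing, since $V$ is computed from $X_0$, $Y_S$, and fresh randomness. Step (3) is the chain rule. Step (4) moves $Y_{S_j}$ from the conditioning into the first argument and then enlarges it to $Y_{<j}$, neither of which can decrease the mutual information. Finally, $H(U)\le1$ because $U\in\F_q$.
\end{proof}

\end{document}
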